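\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\def\ge{\geqslant}
\def\le{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Wave operators for Jacobi matrices: a short proof]{A short proof of the Denisov--Young theorem on wave operators for Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov and Young proved that the wave operators for a Jacobi matrix in the Szeg\H o class exist and are complete if the associated Verblunsky coefficients satisfy $\log n\sum_{s=n}^{2n}|\gamma_s|^2\to0$. We give a short proof of this theorem. It combines Bessel's inequality with a telescoping identity for the free evolution, and needs neither a wave packet decomposition nor estimates of orthogonal polynomials on arcs.
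\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let
\[
J=\begin{pmatrix}
v_1&b_1&0&\\
b_1&v_2&b_2&\ddots\\
0&b_2&v_3&\ddots\\
&\ddots&\ddots&\ddots
\end{pmatrix},\qquad b_n>0,\quad v_n\in\R,
\]
be a bounded Jacobi matrix acting on $\ell^2(\N)$, and let $J_0$ be the free matrix, for which $b_n=\frac12$ and $v_n=0$. This note compares the groups $e^{iTJ}$ and $e^{iTJ_0}$ for large $|T|$. We assume throughout that the canonical spectral measure $\rho$ of $J$ is supported on $[-1,1]$, and we write $p_n$ for its orthonormal polynomials.

The hypotheses on $J$ are expressed through orthogonal polynomials on the unit circle (OPUC). The Szeg\H o mapping assigns to $\rho$ the probability measure $\sigma$ on $\T$ that is invariant under $z\mapsto1/z$ and whose image under $e^{ix}\mapsto\cos x$ is $\rho$. Let $\Phi_n$ be the monic orthogonal polynomials of $\sigma$, and put $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$. The Verblunsky coefficients $\gamma_n$ satisfy $|\gamma_n|<1$ and
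\begin{equation}\label{recurrence}
\Phi_{n+1}^*=\Phi_n^*-\gamma_nz\Phi_n,\qquad
\|\Phi_n\|_{2,\sigma}^2=\|\Phi_n^*\|_{2,\sigma}^2=\prod_{k=0}^{n-1}(1-|\gamma_k|^2),
\end{equation}
see \cite[Section 1.5]{Simon1}. Because $\sigma$ is symmetric, the $\gamma_n$ and the coefficients of $\Phi_n$ are real. The two families of polynomials are linked by Szeg\H o's formula \cite[eq.~(1.9.12)]{Simon2}:
\begin{equation}\label{mapping}
z^{-n}(\Phi_{2n}+\Phi_{2n}^*)=r_n\,p_n(\cos x),\qquad
r_n:=\sqrt{2(1-\gamma_{2n-1})}\,\|\Phi_{2n}\|_{2,\sigma},
\end{equation}
where $z=e^{ix}$ and $n\ge1$. The Szeg\H o class consists of those $J$ for which $\{\gamma_n\}\in\ell^2(\Z^+)$.

The wave operators are the strong limits
\begin{equation}\label{WO}
\Omega_\pm:=\lim_{T\to\pm\infty}e^{-iTJ}e^{iTJ_0}.
\end{equation}
They are called complete if their ranges equal $\ell^2_{\rm ac}(\N)$, the absolutely continuous subspace of $J$. Our purpose is to give a short proof of the main result of Denisov and Young \cite[Theorem 1.1]{DY}.

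\begin{theorem}[Denisov--Young]\label{thm:main}
Suppose that $\{\gamma_n\}\in\ell^2(\Z^+)$ and
\begin{equation}\label{log}
\lim_{n\to\infty}\log n\sum_{s=n}^{2n}|\gamma_s|^2=0.
\end{equation}
Then both limits in \eqref{WO} exist, and $\Ran(\Omega_\pm)=\ell^2_{\rm ac}(\N)$.
\end{theorem}

The proof runs as follows. By linearity and density, it is enough to treat a free wave $\{a_n\}$ that is concentrated at time $T$ in a single block $N\le n\le2N$, with $N$ comparable to $T$. In view of \eqref{mapping}, the task is to replace $\Phi_{2n}^*$ by its limit in the sum $\sum a_nz^{-n}\Phi_{2n}^*$. The norms before and after this replacement are known exactly, so only one inner product has to be estimated. Each term of that inner product is a product of two factors. One depends only on $\sigma$ and is controlled by Bessel's inequality (Lemma~\ref{lem:bessel}). The other is a partial sum of $\sum_na_n\overline{a_{n-u}}$, which is $O(1/u)$ by telescoping (Lemma~\ref{lem:free}). Summation in $u$ produces the logarithm in \eqref{log}. Apart from elementary Fourier analysis and the spectral theorem, we use only \eqref{recurrence}, \eqref{mapping} and van der Corput's lemma.\smallskip

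We next describe earlier work. Trace class perturbations of $J_0$ are covered by the Kato--Rosenblum theorem \cite[Theorem XI.8]{RS}. On the half-line, Christ and Kiselev \cite{CK} constructed modified wave operators for Schr\"odinger operators with potentials in $L^p$, $p<2$. For Dirac operators, whose free evolution has no dispersion, Denisov \cite{Denisov} treated $L^2$ potentials and expressed the wave operators through the Szeg\H o function; see \cite{Bessonov,BD} for the whole Szeg\H o class. Denisov and Mohamed \cite{DM} proved existence of wave operators for Schr\"odinger operators under a continuous analog of the stronger assumption $\{\gamma_n\log(n+2)\}\in\ell^2(\Z^+)$, by means of a Menshov--Rademacher maximal inequality.

Our argument owes much to \cite{DY} and \cite{DM}. The passage to the circle, the form of the limit, and the deduction of completeness from that form are those of \cite{DY}. So is the idea of using a known norm to reduce the problem to a cross term, which is then bounded by a harmonic sum times a block of the series $\sum|\gamma_s|^2$. Summing by parts with the recurrence, and handling the boundary term by the uniform boundedness of the free wave in the spectral variable, both have continuous counterparts in \cite[Section 3]{DM}. The telescoping identity in Lemma~\ref{lem:free} is modeled on the Christoffel--Darboux form of the discrete Bessel kernel \cite{BOO,Johansson}.

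What differs from \cite{DY} is that the cross term is estimated for the whole wave at once, and for the original measure. This removes the partition of $\T$ into about $\sqrt T$ arcs, and with it the bounds for polynomials on arcs and the almost orthogonality estimates needed to reassemble the pieces. The degree count in Lemma~\ref{lem:bessel} takes the place of the auxiliary measures with truncated Verblunsky coefficients and of the matrix representation used to compare them with $\sigma$.\smallskip

Section~\ref{sec:opuc} contains the estimates for orthogonal polynomials and ends with the convergence result, Theorem~\ref{thm:conv}. In Section~\ref{sec:wave}, we check that free waves satisfy its hypotheses and deduce Theorem~\ref{thm:main}.\medskip

\textbf{Notation}
\begin{itemize}
\item $\N=\{1,2,\dots\}$ and $\Z^+=\N\cup\{0\}$.
\item Points of $\T$ are written $z=e^{ix}$, and functions of $z$ are also regarded as functions of $x$. A function $h$ is even if $h(1/z)=h(z)$. We set $\T_+=\{e^{ix}:0<x<\pi\}$, and extend functions on $\T_+$ by zero to $\T$.
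\item $dm=dx/(2\pi)$, and $d\sigma=\sigma'dm+d\sigma_s$ is the Lebesgue decomposition.
\item $\|\cdot\|_{2,\tau}$, $\langle\cdot,\cdot\rangle_\tau$ and $\perp_\tau$ refer to $L^2_\tau(\T)$. The inner product is linear in its first argument.
\item $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the fixed initial data and on nothing else.
\end{itemize}

\section{Preliminary OPUC results}\label{sec:opuc}

By the definitions of $\Phi_n$ and $\Phi_n^*$,
\begin{equation}\label{perp}
\Phi_n\perp_\sigma\{1,\dots,z^{n-1}\},\qquad \Phi_n^*\perp_\sigma\{z,\dots,z^n\}.
\end{equation}
In particular, $z^{-n}\Phi_{2n}^*$ is a combination of the powers $z^j$ with $|j|\le n$ and is orthogonal to those with $|j|<n$. Hence $\{z^{-n}\Phi_{2n}^*\}_{n\ge0}$ is an orthogonal system. The functions $z\Phi_k$ are also orthogonal and have norm at most one, so \eqref{recurrence} gives
\begin{equation}\label{increment}
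\Phi_l^*-\Phi_n^*=-\sum_{k=n}^{l-1}\gamma_kz\Phi_k,\qquad
\|\Phi_l^*-\Phi_n^*\|_{2,\sigma}^2\le\sum_{k=n}^{l-1}|\gamma_k|^2,\qquad n\le l.
\end{equation}

The first lemma is classical (see \cite[Section 2.4]{Simon1}). We include the standard argument, which is in the manner of Helson and Lowdenslager \cite{HL}.

\begin{lemma}\label{lem:limit}
If $\{\gamma_n\}\in\ell^2(\Z^+)$, then $\Phi_n^*$ converges in $L^2_\sigma(\T)$ to a function $\Psi$ with $\nu:=\|\Psi\|_{2,\sigma}>0$, and
\begin{equation}\label{flat}
|\Psi|^2d\sigma=\nu^2dm.
\end{equation}
\end{lemma}

\begin{proof}
The limit exists by \eqref{increment}, and $\nu^2=\prod_k(1-|\gamma_k|^2)>0$ by \eqref{recurrence}. By \eqref{perp}, $\Psi$ is orthogonal to every positive power of $z$. For $j\ge1$ it is therefore orthogonal to each $z^j\Phi_n^*$, and so to $z^j\Psi$. Thus all Fourier coefficients of the positive measure $|\Psi|^2d\sigma$ vanish, except for the zeroth one, which is $\nu^2$.
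\end{proof}

For $N\in\N$, set
\[
\varepsilon_N:=\sum_{k=N}^{5N}|\gamma_k|^2.
\]
Applying \eqref{log} with $n=N,2N,4N$ shows that it implies $\varepsilon_N\log N\to0$.

\begin{lemma}\label{lem:bessel}
The sum
\[
\sum_{k=2N}^{4N-1}\bigl|\gamma_k\langle z^{1-u}\Phi_k,\Phi_{5N}^*\rangle_\sigma\bigr|
\]
vanishes for integers $-N\le u\le0$, and is at most $\varepsilon_N$ for integers $1\le u\le N$.
\end{lemma}

\begin{proof}
Let $2N\le k\le4N-1$. If $-N\le u\le0$, then $z^{1-u}\Phi_k$ is a combination of $z,\dots,z^{5N}$, and so it is orthogonal to $\Phi_{5N}^*$. If $1\le u\le N$, then $z^{u-1}\Phi_N^*$ is a polynomial of degree less than $2N$, and so it is orthogonal to $\Phi_k$. In this case,
\[
\langle z^{1-u}\Phi_k,\Phi_{5N}^*\rangle_\sigma=\langle\Phi_k,z^{u-1}(\Phi_{5N}^*-\Phi_N^*)\rangle_\sigma.
\]
Since $\|\Phi_k\|_{2,\sigma}\le1$, Bessel's inequality and \eqref{increment} yield
\[
\sum_{k=2N}^{4N-1}\bigl|\langle z^{1-u}\Phi_k,\Phi_{5N}^*\rangle_\sigma\bigr|^2\le\|\Phi_{5N}^*-\Phi_N^*\|_{2,\sigma}^2\le\varepsilon_N.
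\]
The claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm:conv}
Assume $\{\gamma_n\}\in\ell^2(\Z^+)$ and \eqref{log}, and fix $K>0$. Consider functions $A(z)=\sum_{n=N}^{2N}a_nz^{-n}$ such that
\begin{equation}\label{hyp}
\max_\T|A|\le K,\qquad
\Bigl|\sum_{n=N+u}^{l}a_n\overline{a_{n-u}}\Bigr|\le\frac Ku\quad\text{for } u\ge1,\ N+u\le l\le2N.
\end{equation}
Then, uniformly over all such $A$,
\[
\Bigl\|\sum_{n=N}^{2N}a_nz^{-n}\Phi_{2n}^*-\Psi A\Bigr\|_{2,\sigma}\to0,\qquad N\to\infty.
\]
\end{theorem}

\begin{proof}
Put $X=\sum_{n=N}^{2N}a_nz^{-n}\Phi_{2n}^*$ and $Y=\Psi A$. By orthogonality and \eqref{flat},
\[
\|X\|_{2,\sigma}^2=\sum_{n=N}^{2N}|a_n|^2\|\Phi_{2n}^*\|_{2,\sigma}^2,\qquad
\|Y\|_{2,\sigma}^2=\nu^2\sum_{n=N}^{2N}|a_n|^2.
\]
Here $\sum|a_n|^2=\|A\|_{2,m}^2\le K^2$. So both quantities are at most $K^2$, and their difference tends to zero. In view of the identity
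\[
\|X-Y\|_{2,\sigma}^2=\|X\|_{2,\sigma}^2-\|Y\|_{2,\sigma}^2+2\Re\langle Y-X,Y\rangle_\sigma,
\]
it suffices to prove that $\langle Y-X,Y\rangle_\sigma\to0$. Since $|A|\le K$ everywhere on $\T$, both $\Phi_{4N}^*A$ and $\Phi_{5N}^*A$ differ from $Y$ by $o(1)$ in $L^2_\sigma(\T)$. We may therefore estimate instead
\[
E:=\langle\Phi_{4N}^*A-X,\Phi_{5N}^*A\rangle_\sigma
=\sum_{n,j=N}^{2N}a_n\overline{a_j}\,\langle z^{j-n}(\Phi_{4N}^*-\Phi_{2n}^*),\Phi_{5N}^*\rangle_\sigma.
\]
Expand $\Phi_{4N}^*-\Phi_{2n}^*$ by \eqref{increment} and set $u=n-j$, so that $|u|\le N$. The terms with $u\le0$ vanish by Lemma~\ref{lem:bessel}, and we are left with
\[
E=-\sum_{u=1}^N\ \sum_{k=2N}^{4N-1}\gamma_k\langle z^{1-u}\Phi_k,\Phi_{5N}^*\rangle_\sigma\sum_{N+u\le n\le k/2}a_n\overline{a_{n-u}}.
\]
By \eqref{hyp} and Lemma~\ref{lem:bessel},
\[
|E|\le K\varepsilon_N\sum_{u=1}^N\frac1u\le K\varepsilon_N(1+\log N)\to0.\qedhere
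\]
\end{proof}

\section{Existence and completeness of wave operators}\label{sec:wave}

For $g\in L^2_m(\T_+)$ and $T>0$, define
\begin{equation}\label{an}
a_n:=\frac1{2\pi}\int_0^\pi e^{i(T\cos x+nx)}g\,dx,\qquad\text{so that}\qquad
e^{iT\cos x}g=\sum_{n\in\Z}a_nz^{-n}.
\end{equation}
We call $g$ \emph{admissible} if it is smooth and is supported in a closed interval $\Delta\subset(0,\pi)\setminus\{\pi/2\}$ on which $c<\sin x<2c$ for some $c>0$. By a partition of unity, each smooth function with compact support in $(0,\pi)\setminus\{\pi/2\}$ is a finite sum of admissible ones. Hence admissible functions span a dense subspace of $L^2_m(\T_+)$.

We will use van der Corput's lemma in the following form \cite[Chapter VIII, \S1.2]{Stein}. If $g$ is smooth and supported in an interval $\Delta$, and $\theta$ is a smooth real function with $|\theta''|\ge\lambda>0$ on $\Delta$, then $|\int e^{i\theta}g\,dx|\le C\lambda^{-1/2}\int|g'|\,dx$ with an absolute constant $C$.

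\begin{lemma}\label{lem:free}
Let $g$ be admissible, let $T$ be large, and put $N=\lfloor cT\rfloor$. Then
\begin{equation}\label{tail}
\sum_{n\in\Z\setminus[N,2N]}|a_n|\lesssim\frac1T,
\end{equation}
and, for every $u\in\N$ and every finite interval $I\subset\Z$,
\begin{equation}\label{corr}
\Bigl|\sum_{n\in I}a_n\overline{a_{n-u}}\Bigr|\lesssim\frac1u.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(x)=T\cos x+nx$. On $\Delta$, the values of $\sin x$ stay in a compact subset of $(c,2c)$. So for $n\notin[N,2N]$ we have $|\theta'|=|n-T\sin x|\gtrsim T+|n|$ on $\Delta$, while $|\theta''|,|\theta'''|\le T$. Two integrations by parts give $|a_n|\lesssim(T+|n|)^{-2}$ for these $n$, and \eqref{tail} follows.

Since $\pi/2\notin\Delta$, we also have $|\theta''|=T|\cos x|\gtrsim T$ on $\Delta$. By van der Corput's lemma,
\begin{equation}\label{disp}
|a_n|\lesssim T^{-1/2},\qquad n\in\Z.
\end{equation}
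Let $a_n'$ be given by \eqref{an} with $g'=dg/dx$ in place of $g$. The identity $\int_0^\pi(e^{i\theta}g)'dx=0$ reads
\[
ina_n=\frac T2(a_{n+1}-a_{n-1})-a_n'.
\]
Use it at $n$ and at $n-u$. With $w_n:=a_{n+1}\overline{a_{n-u}}+a_n\overline{a_{n-u+1}}$, we obtain
\begin{align*}
iu\,a_n\overline{a_{n-u}}&=(ina_n)\,\overline{a_{n-u}}+a_n\,\overline{i(n-u)a_{n-u}}\\
&=\frac T2(w_n-w_{n-1})-a_n'\overline{a_{n-u}}-a_n\overline{a_{n-u}'}.
\end{align*}
Now sum over $n\in I$. The first term telescopes, and $T|w_n|\lesssim1$ by \eqref{disp}. By the Cauchy--Schwarz inequality and Parseval's identity, each of the other two terms contributes at most $\|g\|_{2,m}\|g'\|_{2,m}$. This proves \eqref{corr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the spectral representations of $J_0$ and $J$ given by
\[
(Fg)_n:=\int_{\T_+}z^{-1}(z^n-z^{-n})\,g\,dm\quad(n\in\N),\qquad
Uf:=\sum_{n\ge0}f_{n+1}\,p_n(\cos x).
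\]
The functions $z^n-z^{-n}=2i\sin nx$, $n\in\N$, form an orthonormal basis of $L^2_m(\T_+)$. So $F:L^2_m(\T_+)\to\ell^2(\N)$ is unitary, and $J_0Fg=F(g\cos x)$. In the notation \eqref{an}, this gives
\begin{equation}\label{free}
(e^{iTJ_0}Fg)_{n+1}=a_n-a_{-n-2},\qquad n\ge0.
\end{equation}
The map $U$ is unitary from $\ell^2(\N)$ onto the even functions in $L^2_\sigma(\T)$. It turns $J$ into multiplication by $\cos x$, and it takes $\ell^2_{\rm ac}(\N)$ onto the even functions that vanish $\sigma_s$-a.e.

Let $(Sh)(z):=h(z)+h(1/z)$. The operator $S$ is bounded on $L^2_\sigma(\T)$ and commutes with multiplication by $e^{iT\cos x}$. Define
\[
Wg:=\frac1{\sqrt2\,\nu}\,S(\Psi g),\qquad g\in L^2_m(\T_+).
\]
The two terms of $S(\Psi g)$ live on disjoint half-circles, so $W$ is an isometry into $L^2_\sigma(\T)$ by \eqref{flat}. We claim that
\begin{equation}\label{goal}
\lim_{T\to+\infty}Ue^{-iTJ}e^{iTJ_0}Fg=Wg,\qquad g\in L^2_m(\T_+).
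\end{equation}

All operators here are linear isometries, so we may assume that $g$ is admissible. Let $N=\lfloor cT\rfloor$ and $A=\sum_{n=N}^{2N}a_nz^{-n}$. By \eqref{an} and \eqref{tail},
\begin{equation}\label{uniform}
\max_\T|A-e^{iT\cos x}g|\to0,\qquad T\to+\infty.
\end{equation}
Together with \eqref{corr}, this shows that \eqref{hyp} holds for large $T$, with $K$ independent of $T$. Since $\Phi_{2n}$ has real coefficients, \eqref{mapping} says that $S(z^{-n}\Phi_{2n}^*)=r_np_n(\cos x)$. Moreover, $r_n\to\sqrt2\,\nu$. Hence, with errors measured in $L^2_\sigma(\T)$,
\begin{align*}
Ue^{iTJ_0}Fg&=\sum_{n=N}^{2N}a_np_n(\cos x)+o(1)&&\text{by \eqref{free} and \eqref{tail}}\\
&=\frac1{\sqrt2\,\nu}\,S\Bigl(\sum_{n=N}^{2N}a_nz^{-n}\Phi_{2n}^*\Bigr)+o(1)&&\text{as the $p_n$ are orthonormal}\\
&=\frac1{\sqrt2\,\nu}\,S(\Psi A)+o(1)&&\text{by Theorem~\ref{thm:conv}}\\
&=e^{iT\cos x}\,Wg+o(1)&&\text{by \eqref{uniform}.}
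\end{align*}
Multiplying by $e^{-iT\cos x}$ proves \eqref{goal}. Thus $\Omega_+$ exists, and $U\Omega_+F=W$.\smallskip

To prove completeness, note that \eqref{flat} means that $\Psi=0$ $\sigma_s$-a.e.\ and $|\Psi|^2\sigma'=\nu^2$ $m$-a.e. So every $Wg$ is even and vanishes $\sigma_s$-a.e. Conversely, suppose that $h\in L^2_\sigma(\T)$ has these two properties, and let $g=\sqrt2\,\nu h/\Psi$ on $\T_+$. Then $|g|^2=2|h|^2\sigma'$ $m$-a.e.\ on $\T_+$, so $g\in L^2_m(\T_+)$, and $Wg=h$. Therefore $\Ran(W)=U\ell^2_{\rm ac}(\N)$, that is, $\Ran(\Omega_+)=\ell^2_{\rm ac}(\N)$.

Finally, complex conjugation on $\ell^2(\N)$ commutes with $J$ and $J_0$, and it preserves $\ell^2_{\rm ac}(\N)$. Hence $\Omega_-$ exists, is given by $\Omega_-f=\overline{\Omega_+\bar f}$, and has the same range.
\end{proof}

\end{document}
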